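\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\begin{document}

\centerline{\large\bf Free Worldsheet Fermions and the Lightest Operators}
\centerline{\large\bf of the N=4 Spin Chain}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vspace{3mm}

The planar one-loop dilatation operator of N=4 Yang--Mills theory is compared with a free field on a worldsheet made of $L$ bits. On a large class of multiplets it is bounded below by the ground energy of free lattice fermions. This determines the lightest unprotected single-trace operator at every length in the $psu(1,1|2)$, $su(1,2|2)$ and $su(2|3)$ sectors. No anomalous dimension there lies below $(g_{YM}^2N_c/\pi^2)\sin^2\frac{\pi}{L+1}$, the value for the two-magnon BMN multiplet. For the complete $psu(2,2|4)$ chain the same bound is proved for $L\le4$, and within a factor smaller than two for all $L$.

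\section{Introduction}

The one-loop mixing of single-trace operators of length $L$ in planar N=4 theory is governed by the integrable spin chain \cite{mz,b1,bs}
\begin{equation}
H=\sum_{x=1}^{L}h(J_{x,x+1}),\qquad h(j)=\sum_{m=1}^j\frac1m=\psi(j+1)-\psi(1).
\label{H}
\end{equation}
Here $J_{x,x+1}=0,1,2,\dots$ labels the superconformal multiplet formed by two neighbouring fields. Single traces are the cyclic states, that is, those invariant under the shift of the chain. An eigenvalue $E$ gives the anomalous dimension $\gamma=g_{YM}^2N_cE/4\pi^2$.

Gorsky \cite{gorsky} observed that the function $\psi$ in (\ref{H}) is a two-point function of a free two-dimensional scalar in the Rindler vacuum. He also argued that the sites of the chain are the bits of a discretized worldsheet. The free field of \cite{gorsky} reproduces the eigenvalues of one pair of sites. The pair terms do not commute, so it leaves the spectrum of their sum undetermined. It is natural to ask whether a free worldsheet field controls the whole operator, and in particular its lowest excitation.

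The plane wave limit \cite{bmn} suggests that the lowest excitation consists of two quanta with opposite momenta. The energy of the corresponding multiplet is known at every length \cite{b2}:
\begin{equation}
E_L=4\sin^2\frac{\pi}{L+1}.
\label{EL}
\end{equation}
The difficulty is to show that nothing lies below it, since there are infinitely many multiplets of each length. The Bethe equations and the $Q$-system \cite{bs,mv} treat them one at a time. Ferromagnetic ordering of levels holds for open Heisenberg chains but fails on rings \cite{foel}. Spectral gap theorems of Aldous type are known for permutation chains \cite{clr} and for the $sl(2)$ chain \cite{kqs}, and have been studied for unitary groups \cite{ap}. They take no account of cyclicity, and the one-magnon states that saturate them are not single traces. We know of no earlier proof that (\ref{EL}) is the minimum at finite length in the sectors below.

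In this paper we prove three statements.

{\bf I.} On the multiplets specified in (\ref{famA}) and (\ref{famB}) below, the operator (\ref{H}) is bounded by the ground energy of $N$ free fermions on $L$ sites:
\begin{equation}
H\ \ge\ \F_N(L)=N-\frac{\sin(\pi N/L)}{\sin(\pi/L)}.
\label{fermi}
\end{equation}
The number $N\ge3$ is fixed by the multiplet. For odd $N$ the bound is attained by a single trace.

{\bf II.} For every $L\ge2$, each unprotected single-trace eigenstate in the $psu(1,1|2)$, $su(1,2|2)$ or $su(2|3)$ sector has $E\ge E_L$. The bound is attained in the first two sectors. In the third the minimum is $4\sin^2(\pi/L)$ for $L\ge3$.

{\bf III.} In the complete $psu(2,2|4)$ chain every unprotected eigenstate has $E\ge2\sin^2(\pi/L)$, which exceeds $E_L/2$. For $L\le4$ every unprotected single trace has $E\ge E_L$.

The main results are I and II. Statement III adapts known methods and covers the remaining operators. For those operators we do not obtain the sharp constant when $L\ge5$. The Bethe ansatz is not used in any of the lower bounds.

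Section 2 describes the chain in terms of the group $U(L)$ that rotates the bits. Sections 3 and 4 prove I. Section 5 takes cyclicity into account and proves II. In Section 6 the pair Hamiltonian is written as a two-point function at the level of operators, and III is deduced. Section 7 states what remains open.

\section{Dilatation operator and rotations of the bits}

We use the oscillator description of the fields \cite{b1}. Each site carries oscillators
\[
A=(a^1,a^2,c^1,c^2),\qquad B=(b^1,b^2,d^1,d^2),
\]
where $a,b$ are bosonic and $c,d$ are fermionic. The Fock vacuum is the scalar $Z$. The fields are the states with equal numbers of $A$ and $B$ quanta.

The group $U(L)$ acts on the site index, with $A^\dagger_x$ in the vector representation and $B^\dagger_x$ in its dual. It commutes with $psu(2,2|4)$, and the two form a Howe dual pair \cite{howe,mv}. The Hilbert space of the chain is the zero weight subspace of the Fock space. Permutation matrices act on it as graded permutations of the fields. For a set $S$ of sites we write $U(S)$ for the subgroup acting on $S$.

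We label irreducible representations $W_\lambda$ of $U(n)$ by integers $\lambda_1\ge\dots\ge\lambda_n$ and call $\lambda$ the type. The zero weight subspace $M_\lambda$ is nonzero only when $\sum\lambda_i=0$. On restriction to $U(n-1)$, the types $\mu$ that occur are those that interlace $\lambda$:
\begin{equation}
\lambda_i\ge\mu_i\ge\lambda_{i+1}.
\label{inter}
\end{equation}
The positive entries of $\lambda$ form a Young diagram $\lambda^+$ with $r_+$ rows. The absolute values of the negative entries form a diagram $\lambda^-$ with $r_-$ rows.

The label $J_{xy}$ is the spin with respect to $U(\{x,y\})$; see also \cite{zw2}. Indeed, this spin commutes with $psu(2,2|4)$ and is therefore constant on each two-site multiplet. The $j$-th multiplet contains the $sl(2)$ primary with $j$ derivatives. That state is a traceless tensor with $j$ quanta $a$ and $j$ quanta $b$, so its type is $(j,-j)$.

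Hence $H$ and the shift act on each finite-dimensional space $M_\lambda$, and their spectra depend only on $\lambda$. The spectra are unchanged by the conjugation $\lambda^+\leftrightarrow\lambda^-$. The type $\lambda=0$ is the protected multiplet of ${\rm tr}\,Z^L$. Let $\Pi_{xy}$ be the projector onto the vectors invariant under $U(\{x,y\})$. Since $h(j)\ge1$ for $j\ge1$,
\begin{equation}
h(J_{xy})\ge1-\Pi_{xy}.
\label{hPi}
\end{equation}

The three sectors \cite{thesis,hko} are obtained by exciting only some of the oscillators. By Howe duality \cite{howe}, the following types occur in them:
\begin{center}
\begin{tabular}{lll}
sector & oscillators & types\\ \hline
$su(1,2|2)$ & all $A$, one $b$ & $\lambda^-$ is a row: $\lambda_{L-1}\ge0$\\
$su(2|3)$ & all $A$, one $d$ & $\lambda^-$ is a column: $\lambda_L\ge-1$\\
$psu(1,1|2)$ & one each of $a,b,c,d$ & $\lambda^\pm$ are hooks: $\lambda_2\le1$, $\lambda_{L-1}\ge-1$
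\end{tabular}
\end{center}
We shall prove II for all nonzero types satisfying one of these conditions, and hence also for their conjugates.

\section{Free fermions on the discretized worldsheet}

The idea is to measure the positions of $N$ particles in an arbitrary state of the chain. Suppose that to each set $S$ of $N$ sites we can attach an operator $w_S$ on $M_\lambda$ such that
\begin{itemize}
\item[(a)] $w_S\ge0$ and $\sum_Sw_S=1$;
\item[(b)] $\sigma w_S\sigma^{-1}=w_{\sigma S}$ for every permutation $\sigma$ of the sites;
\item[(c)] $w_S\Pi_{xy}=0$ for any two distinct sites $x,y\in S$.
\end{itemize}
We show here that (\ref{fermi}) then holds on $M_\lambda$. The operators are constructed in the next section.

For a unit vector $\Psi\in M_\lambda$ put $\varphi(S)=\|w_S^{1/2}\Psi\|$, so that $\sum_S\varphi(S)^2=1$. Fix a bond $\{x,y\}$, let $P$ be the transposition of its ends, and set
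\[
p=\tfrac12(1-P),\qquad G=\sum_{S\supset\{x,y\}}w_S,\qquad K=\sum_{|S\cap\{x,y\}|=1}w_S .
\]
By (b), $G$ commutes with the projector $p$. By (a), $G+K\le1$. Therefore
\[
G+pKp=p(G+K)p+(1-p)G(1-p)\le1 .
\]
This operator annihilates the range of $\Pi_{xy}$, because $G$ does so by (c) and $P$ acts trivially there. Together with (\ref{hPi}) this gives
\begin{equation}
G+pKp\le1-\Pi_{xy}\le h(J_{xy}).
\label{bond}
\end{equation}

The sets that contribute to $K$ come in pairs $S$, $PS$. By (b), each pair contributes $2\|w_S^{1/2}p\Psi\|^2$ to $\langle\Psi,pKp\Psi\rangle$. Also $\varphi(PS)=\|w_S^{1/2}P\Psi\|$, so the triangle inequality gives
\[
|\varphi(S)-\varphi(PS)|\le2\|w_S^{1/2}p\Psi\| .
\]
The expectation value of (\ref{bond}) thus yields
\begin{equation}
\langle\Psi,h(J_{xy})\Psi\rangle\ \ge\ \sum_{S\ni x,y}\varphi(S)^2
+\frac12\sum_{S\ni x,\ S\not\ni y}\big(\varphi(S)-\varphi(PS)\big)^2 .
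\label{form}
\end{equation}

Now regard $\varphi$ as a state of $N$ fermions $f_x$, created in the order of the sites. For $y=x+1$ the right side of (\ref{form}) is the expectation value of $\frac12(f_x-f_y)^\dagger(f_x-f_y)$. On the closing bond one must put $f_{L+1}=(-1)^{N-1}f_1$, since a fermion crossing it passes the other $N-1$ in that ordering. Summing over the bonds we obtain
\begin{equation}
\langle\Psi,H\Psi\rangle\ \ge\ \Big\langle\varphi,\ \frac12\sum_{x=1}^L(f_x-f_{x+1})^\dagger(f_x-f_{x+1})\,\varphi\Big\rangle .
\label{free}
\end{equation}
The one-particle levels are $1-\cos(2\pi m/L)$ with $m\in\mathbb Z+\frac{N-1}2$. Filling those with $|m|\le\frac{N-1}{2}$ gives $\F_N(L)$, which proves (\ref{fermi}). In particular
\begin{equation}
\F_3(L)=4\sin^2\frac{\pi}{L}.
\label{F3}
\end{equation}

\section{Fermion positions from the branching rule}

We construct $w_S$ by discarding sites one at a time, with weights that depend on the state. The weights are diagonal entries of the projectors familiar from the theory of characteristic identities \cite{bg}.

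Fix $N\ge3$. We define admissible types recursively, considering only types with zero sum.
\begin{itemize}
\item A type $\mu$ of $U(N)$ is admissible if $\mu_{N-1}\ge1$ or $\mu_2\le-1$.
\item A type $\nu$ of $U(n)$ with $n>N$ is admissible if there is a type $\nu'=\nu\pm e_i$ such that every zero sum $\mu$ interlacing both $\nu$ and $\nu'$ is admissible.
\end{itemize}
Here $e_i$ is the $i$-th unit vector. The definition is invariant under conjugation. We claim that operators satisfying (a), (b) and (c) exist whenever $\lambda$ is admissible.

Fix a choice of $\nu'$ for every admissible $\nu$, and put $\nu'=\nu+e_1$ for all other types. Let $S$ be a set of $n>N$ sites. Let $R$ be the orthogonal projector onto $W_{\nu'}$ in $\mathbb C^S\otimes W_\nu$, with $\mathbb C^S$ replaced by its dual when $\nu'=\nu-e_i$. For $x\in S$, let $v_{S,x}$ act on each $U(S)$ component of type $\nu$ in $W_\lambda$ as
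\begin{equation}
v_{S,x}=\frac{\dim W_\nu}{\dim W_{\nu'}}\ \langle x|R|x\rangle ,
\label{v}
\end{equation}
where $|x\rangle$ is the basis vector attached to the site $x$. These operators have four properties.
\begin{enumerate}
\item They are positive and $\sum_{x\in S}v_{S,x}=1$. Indeed, the partial trace of $R$ is a scalar by Schur's lemma, and ${\rm tr}\,R=\dim W_{\nu'}$.
\item They are covariant under permutations of the sites. Each $v_{S,x}$ commutes with $U(S\setminus x)$ and with all diagonal matrices, so it preserves $M_\lambda$.
\item They lie in the algebra generated by $U(S)$, so they commute with every operator that commutes with $U(S)$.
\item On a component of type $\nu$, the operator $v_{S,x}$ annihilates every $U(S\setminus x)$ type $\mu$ that does not interlace $\nu'$. For if $u$ has type $\mu$, then so does $|x\rangle\otimes u$, and $W_{\nu'}$ contains no such vector.
\end{enumerate}

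Put $w_S=1$ when $S$ is the whole chain, and for smaller sets with $|S|\ge N$ define
\begin{equation}
w_S=\sum_{x\notin S}w_{S\cup x}\,v_{S\cup x,\,x}.
\label{rec}
\end{equation}
By descending induction on $|S|$, the operator $w_S$ commutes with $U(S)$ and with the diagonal matrices. The two factors in each term of (\ref{rec}) therefore commute by property 3, and $w_S$ is positive. Property 1 shows that the sum of the $w_S$ over sets of a given size is always 1. Property 2 gives covariance. This proves (a) and (b).

On $M_\lambda$ only $U(S)$ types of zero sum appear. By property 4 and the same induction, $w_S$ is supported on the admissible ones. For $|S|=N$, repeated use of (\ref{inter}) shows that each $U(2)$ type $\kappa$ contained in $\mu$ has $\kappa_1\ge\mu_{N-1}$ and $\kappa_2\le\mu_2$. An admissible $\mu$ thus contains no $U(2)$ invariant vector. This proves (c).

It remains to exhibit admissible types. The first family consists of the nonzero types of $U(n)$ with
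\begin{equation}
\nu_{n-1}\ge-1,\qquad r_+-r_-\ge N-2 .
\label{famA}
\end{equation}
For $n=N$ these conditions force $r_+=N-1$ and $r_-=1$, so $\nu$ is admissible.

For $n>N$ put $r=r_+$ and choose $\nu'=\nu+e_{r+1}$. Interlacing with $\nu'$ requires $\mu_r\ge\nu_{r+1}+1$. Interlacing with $\nu$ gives $\mu_{n-2}\ge-1$ and $\mu_{r-1}\ge1$, and shows that $\mu$ has at most $r_-$ negative entries. There are three cases.
\begin{itemize}
\item If $\nu_{r+1}=0$, then $\mu_r\ge1$, so $\mu$ has at least $r$ positive entries.
\item If $\nu_{r+1}<0$ and $r_-\ge2$, then $\nu_{r+1}=-1$ and $\mu_r\ge0$. So $\mu$ has at least $r-1$ positive entries and at most $n-1-r=r_--1$ negative ones.
\item If $\nu_{r+1}<0$ and $r_-=1$, then $\mu$ has at least $n-2\ge N-1$ positive entries and one negative entry.
\end{itemize}
In each case $\mu$ again satisfies (\ref{famA}). The family is admissible by induction on $n$.

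The second family is
\begin{equation}
\nu_n\ge-1,\qquad\nu_1\ge2,\qquad N=3 .
\label{famB}
\end{equation}
For $n=3$ its only member is $(2,-1,-1)$, which is admissible. Let $n>3$. If $\nu_2\le0$, the conjugate of $\nu$ belongs to (\ref{famA}). If $\nu_2=1$ we choose $\nu'=\nu+e_2$, and if $\nu_2\ge2$ we choose $\nu'=\nu+e_1$. Both choices give $\mu_1\ge2$ and $\mu_{n-1}\ge-1$, so this family is admissible too. Hence (\ref{fermi}) holds for all types (\ref{famA}) and (\ref{famB}) with $n=L$, and for their conjugates.

To see that it is attained, take the $su(1|1)$ sector spanned by $Z$ and the fermion $a^\dagger d^\dagger|0\rangle$. There $H$ describes free fermions with energies $1-\cos(2\pi m/L)$, $m\in\mathbb Z$ \cite{st}. For odd $N\le L$, fill the modes $m=\pm1,\dots,\pm\frac{N-1}2$. The resulting state is cyclic and has energy $\F_N(L)$. It is traceless because the zero mode is empty. Thus $\lambda^+$ is a row and $\lambda^-$ is a column, each with $N-1$ boxes, and the conjugate type satisfies (\ref{famA}). This completes the proof of I.

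\section{Level matching and the lightest operator}

Let $\lambda\ne0$ satisfy one of the conditions in the table of Section 2. In the following cases $\lambda$ or its conjugate belongs to (\ref{famA}) or (\ref{famB}) with $N=3$:
\begin{itemize}
\item $\lambda^-$ is a row and $\lambda^+$ is not;
\item $\lambda^-$ is a column and $\lambda^+$ is not;
\item both diagrams are hooks and $r_+\ne r_-$.
\end{itemize}
In these cases (\ref{F3}) gives $E\ge4\sin^2(\pi/L)>E_L$.

What remains is the case of two hooks with $r_+=r_-$, which includes the $sl(2)$ and $su(2)$ sectors. Cyclicity is essential here. For instance, the $su(2)$ singlet of length 4 and momentum $\pi$ has $E=1<E_4$.

We realize $M_\lambda$ in the $psu(1,1|2)$ sector and use two known facts. The first is Howe duality \cite{howe}. Call a vector primary if it is annihilated by the six generators
\[
\sum_xa_xb_x,\quad\sum_xa_xd_x,\quad\sum_xc_xb_x,\quad\sum_xc_xd_x,\quad
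\sum_xa_x^\dagger c_x,\quad\sum_xb_x^\dagger d_x .
\]
The first four conditions say that it is a traceless $U(L)$ tensor. The last two select the highest weight in the two $gl(1|1)$ factors. Apart from the vacuum, nonzero primaries with total occupation numbers $n_a,n_b,n_c,n_d$ have $n_a,n_b\ge1$. They form one copy of $M_\lambda$ with
\begin{equation}
\lambda^+=(n_a,1^{n_c}),\qquad\lambda^-=(n_b,1^{n_d}),
\label{hooks}
\end{equation}
and every pair of hooks arises in this way. In particular $r_+-r_-=n_c-n_d$.

The second fact is the length-changing supersymmetry of this sector \cite{thesis,zw1,bz}; explicit formulas are in Sections 3.3 and 3.4 of \cite{bz}. On cyclic states there are operators $Q$ and $\bar Q$ that commute or anticommute with all generators of $psu(1,1|2)$ and satisfy
\begin{equation}
Q^2=\bar Q^2=0,\qquad Q\bar Q+\bar QQ=H .
\label{susy}
\end{equation}
The operator $Q$ raises the length by one and lowers $n_c-n_d$ by one, and $\bar Q$ does the opposite. Both preserve the Cartan generators $L+n_a+n_b$ and $L-n_c-n_d$, and the constraint $n_a+n_c=n_b+n_d$. It follows that $Q$ lowers $n_b$ by one, raises $n_d$ by one, and leaves $n_a$ and $n_c$ unchanged.

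Let $\Psi$ be a cyclic primary of length $L$ with $n_c=n_d$ and energy $E>0$. By (\ref{susy}), at least one of $Q\Psi$ and $\bar Q\Psi$ is nonzero. That vector is a primary with the same energy and with length $L+1$ or $L-1$. By (\ref{hooks}) it has $|r_+-r_-|=1$, so statement I applies to it:
\begin{equation}
E\ \ge\ \F_3(L\pm1)\ \ge\ 4\sin^2\frac{\pi}{L+1}.
\label{main}
\end{equation}
The multiplet (\ref{EL}) contains an $sl(2)$ operator with $L$ fields $Z$ and two derivatives \cite{b2}. This operator lies in both $psu(1,1|2)$ and $su(1,2|2)$, so the bound is attained in those sectors.

In the $su(2|3)$ sector the remaining types consist of two columns, so $n_b=1$. Then $Q\Psi=0$, since it would be a primary with $n_b=0$ and $n_d\ge1$. The partner of $\Psi$ therefore has length $L-1$, and $E\ge\F_3(L-1)>\F_3(L)$. The minimum in this sector is thus $\F_3(L)$, attained by the two-fermion state of Section 4. This proves II.

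The last argument has a consequence for permutation chains. The spaces $M_\lambda$ with $\lambda_L\ge-1$ exhaust the irreducible representations of the symmetric group \cite{kostant}, and on them $h(J_{xy})=\frac12(1-P_{xy})$. Hence, for $L\ge3$, the interchange process on a ring has gap $4\sin^2(\pi/L)$ on rotation invariant functions. This is exactly twice its unrestricted gap \cite{clr}. The family (\ref{famB}) consists of the diagrams with at least three rows. For the uniform ring, (\ref{fermi}) compares them with the hook $[L-2,1^2]$, whose free fermion spectrum was found by Bacher. Alon and Kozma asked about such a comparison for general graphs \cite{ak}.

\section{Two-point function of the bits and the complete chain}

We now return to the pair Hamiltonian and write it as a two-point function of an operator valued field. Excite only $a^1$, $a^2$ and one $b$. The states of a site are then polynomials in $z=(z^1,z^2)$, with
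\[
z^m\ \leftrightarrow\ \frac{1}{|m|!}\,(a^{1\dagger}b^\dagger)^{m_1}(a^{2\dagger}b^\dagger)^{m_2}|0\rangle,
\qquad\|z^m\|^2=\frac{m_1!\,m_2!}{|m|!},
\]
and $a^ib$ acts as $\partial/\partial z^i$. Let $T^i_x$ be multiplication by $z_x^i$. On polynomials of degree $k\ge1$ in $z_x$ its adjoint is $k^{-1}\partial/\partial z_x^i$. Define $X_xF$ to be the collection of polynomials
\[
s^{-1/2}\,T_x^{i_1\dagger}\cdots T_x^{i_s\dagger}F,\qquad s\ge1,\quad i_1,\dots,i_s\in\{1,2\}.
\]
We claim that
\begin{align}
h(J_{xy})F&=\tfrac12(X_x-X_y)^\dagger(X_x-X_y)F\label{gram}\\
&=\frac12\int_0^1\frac{dt}{t}\Big[2F-F\big(z_x+t(z_y-z_x),z_y\big)-F\big(z_x,z_y+t(z_x-z_y)\big)\Big].\label{int}
\end{align}
For one variable, (\ref{int}) is the light-cone kernel recalled in \cite{gorsky}, and (\ref{gram}) is the Dirichlet form of the harmonic process \cite{fgk}. With $1-t=e^{-u}$, the measure $dt/t$ becomes the thermal weight $du/(e^u-1)$ behind the $\psi$ function.

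To verify the claim, note that in degree $k$ in $z_x$, and for $y\ne x$,
\[
X_x^\dagger X_x=h(k),\qquad X_y^\dagger X_x=\sum_{s=1}^k\frac1s\,\frac{(k-s)!}{k!}\,(z_y\cdot\partial_x)^s .
\]
Taylor expansion of (\ref{int}) and the beta integral give the same expressions, so the two right sides agree. By (\ref{int}) this operator commutes with simultaneous translations of $z_x$ and $z_y$. By (\ref{gram}) it is symmetric, so it also commutes with the adjoints of their generators. These adjoints generate the two-site space from the polynomials in $z_x-z_y$. A homogeneous such polynomial of degree $j$ has type $(j,-j)$, and (\ref{int}) multiplies it by $\int_0^1(1-(1-t)^j)\,dt/t=h(j)$. This proves the claim.

Every zero sum type of $U(3)$, or its conjugate, has $\mu_2\ge0$ and so occurs among these polynomials on three sites. Thus (\ref{gram}) applies to any three bits of the complete theory. Write $X_1-X_3=(X_1-X_2)+(X_2-X_3)$ and use the Cauchy--Schwarz inequality. For $c,c'>0$ this gives the series law
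\begin{equation}
c\,h(J_{12})+c'\,h(J_{23})\ \ge\ \frac{cc'}{c+c'}\,h(J_{13}).
\label{series}
\end{equation}

Consider a ring of $n\ge2$ sites with couplings $c_{xy}>0$, and put
\[
H_c=\sum c_{xy}h(J_{xy}),\qquad D_c(z)=\tfrac12\sum c_{xy}(z_x-z_y)^2,\qquad V(z)=\sum_x(z_x-\bar z)^2 .
\]
Here $z\in\mathbb R^n$, $\bar z$ is the mean, and the first two sums run over the bonds. Let $\epsilon(c)=\min D_c/V$. We show that
\begin{equation}
H_c\ge\epsilon(c)\quad\text{on every }M_\lambda\text{ with }\lambda\ne0 .
\label{aldous}
\end{equation}
The proof combines the removal of sites from \cite{clr} with a quadratic comparison function, as in \cite{kqs}.

First let $\lambda=(k,0,\dots,0,-k)$. Then $M_\lambda$ consists of the translation invariant homogeneous polynomials of degree $k$ in $z\in\mathbb R^n$. For $k=1$, the operator $H_c$ is the one with quadratic form $D_c$, and (\ref{aldous}) is immediate.

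For $k\ge2$ we use a maximum principle. Let $U$ be a translation invariant quadratic form, positive on nonconstant $z$, with $H_cU\ge\kappa U$ pointwise. Then every eigenvalue $E$ on $M_\lambda$ satisfies $E\ge\kappa$. To see this, take a real eigenfunction $F$. By homogeneity, the supremum $M$ of $|F|/U$ over the nonconstant points of $[0,1]^n$ is attained at some $z_*$ with $\min_xz_{*x}=0$ and $\max_xz_{*x}=1$. Choose the sign of $F$ so that $F(z_*)=MU(z_*)>0$. The function $MU-F$ is nonnegative on the cube and vanishes at $z_*$. The substitutions in (\ref{int}) preserve the cube, so $H_c(MU-F)(z_*)\le0$. This gives $EF(z_*)\ge\kappa F(z_*)$, as claimed.

Direct evaluation of (\ref{int}) gives
\[
h(J_{xy})\sum_ez_e^2=\tfrac12(z_x-z_y)^2,\qquad h(J_{xy})\Big(\sum_ez_e\Big)^2=-\tfrac12(z_x-z_y)^2,
\]
where $e$ runs over the sites. Hence $H_cV=(1+1/n)D_c\ge\epsilon(c)V$, and we may take $U=V$. This settles all the types $(k,0,\dots,0,-k)$, and in particular the case $n=2$.

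Any other $\lambda\ne0$ contains no trivial type of $U(n-1)$, by (\ref{inter}). Remove one site by means of (\ref{series}), and let $c'$ denote the couplings of the smaller ring. Induction on $n$ gives $H_c\ge H_{c'}\ge\epsilon(c')$. Moreover $\epsilon(c')\ge\epsilon(c)$. Indeed, extending $z$ to the removed site so as to minimize $D_c$ gives $D_c=D_{c'}$ and does not decrease $V$. This proves (\ref{aldous}). For the uniform ring $\epsilon=1-\cos(2\pi/L)=2\sin^2(\pi/L)$, which is the first part of III.

For $L\le3$, one of the diagrams $\lambda^\pm$ is always a single row, and Section 5 applies. For $L=4$ it applies when $\lambda_2\le1$ and $\lambda_3\ge-1$. For the other types we remove the fourth site:
\[
H\ge H'=h(J_{12})+h(J_{23})+\tfrac12h(J_{13}).
\]
On $U(3)$ types with $\mu_2\ne0$ all three spins are at least one, so $H'\ge5/2$. The remaining types are $(k,0,-k)$, and $k\ge2$ by (\ref{inter}).

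Put $q_{xy}=(z_x-z_y)^2$. Formula (\ref{int}) gives
\[
h(J_{12})q_{12}=\tfrac32q_{12},\qquad h(J_{12})q_{23}=\tfrac12(q_{23}-q_{13})+\tfrac14q_{12},
\]
together with the permuted relations. For $U=q_{12}+q_{23}+3q_{13}$ these imply $H'U=\frac32U$. The maximum principle now gives $E\ge\frac32>\frac12(5-\sqrt5)=E_4$, which completes the proof of III.

\section{Discussion}

We have passed from a free field description of one pair of sites to an inequality for the whole chain. By (\ref{free}), every state of admissible type defines a state of free fermions on the ring of bits with no greater energy. Three fermions give the threshold $4\sin^2(\pi/L)$. The length-changing supercharge then adds one bit, which explains the $L+1$ in the energy of the lightest operator.

Within the three sectors, and hence in all their subsectors, the result excludes lighter states at every length, whatever the spin or the number of impurities. At $L=2$ the minimum is the Konishi anomalous dimension, and at large $L$ it approaches the first level-matched excitation of the plane wave string.

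We expect $E\ge E_L$ for every unprotected single trace of the complete theory, but for $L\ge5$ we have not proved it. The types left over have at least two rows in both diagrams and a $2\times2$ block in at least one of them. They occur in the $su(1,2|3)$ sector and among the multiplets that are already long in the free theory. For those that are not admissible we have only the bound III. The first example is $(2,2,0,\dots,0,-2,-2)$. It is not admissible, and the supersymmetry of Section 5 does not act on it, so a further idea is needed there. All our statements are planar and at one loop.

\end{document}
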